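\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Classification of finite-variable reductions\\ of the dispersionless DKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Systems of elliptic L\"owner equations are known to produce reductions of the dispersionless DKP hierarchy. We prove the converse, assuming neither Riemann invariants nor equations of hydrodynamic type. A single relation between the dependent variables forces a solution to have finite rank, and on an open dense set the solution is then given by the elliptic L\"owner equations and the hodograph formula. In the holomorphic case we classify all germs of reductions, including those where driving functions collide: they arise by gluing versal deformations of $A_m$ singularities into a torus. This gives the general solution of the elliptic Gibbons-Tsarev system and a formula for the free energy of every holomorphic solution of constant finite rank. The results extend to the multi-component hierarchy.
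\end{abstract}

\section{Introduction}

The DKP hierarchy of Jimbo and Miwa \cite{JM}, also called the Pfaff lattice, has a dispersionless limit (dDKP) in which an elliptic curve appears. This limit was found by Takasaki \cite{T07,T09}. Akhmedova and Zabrodin \cite{AZ} uniformized the curve and brought the hierarchy to the form
\begin{equation}\label{dkp}
(z_1^{-1}-z_2^{-1})\,e^{\nabla(z_1)\nabla(z_2)F}
=\frac{\theta_1(u(z_1)-u(z_2),\tau)}{\theta_4(u(z_1)-u(z_2),\tau)},
\qquad \nabla(z)=\p_{t_0}+\sum_{k\ge1}\frac{z^{-k}}{k}\,\p_{t_k}.
\end{equation}
The free energy $F$, the modular parameter $\tau$ and the coefficients of the series $u(z)=c_1z^{-1}+c_2z^{-2}+\dots$ are unknown functions of the times $t=(t_0,t_1,\dots)$.

The reduction problem asks for the solutions in which $\tau$ and $u(z)$ depend on $t$ through finitely many functions $\lambda_1,\dots,\lambda_N$. The case $N=1$ was settled in \cite{AZ}. For general $N$, Akhmedova, Takebe and Zabrodin \cite{ATZ} (see also \cite{ATZ2}) gave sufficient conditions. They postulate the elliptic L\"owner equations
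\begin{equation}\label{low}
\p_j u=\kappa_j\bigl(\zeta(\xi_j)-\zeta(u+\xi_j)\bigr),\qquad
\kappa_j=\frac{\p_j\tau}{4\pi\ii},\qquad \p_j=\frac{\p}{\p\lambda_j},
\end{equation}
with real driving functions $\xi_j(\lambda)$. Throughout the paper
$$
\tau'=\tau/2,\qquad \zeta(u)=\p_u\log\theta_1(u,\tau'),\qquad \wp=-\zeta'.
$$
They show that (\ref{low}) is compatible if the elliptic Gibbons-Tsarev system
\begin{equation}\label{GT}
\p_j\xi_k=\kappa_j\bigl(\zeta(\xi_j-\xi_k)-\zeta(\xi_j)\bigr),\qquad
\p_j\kappa_k=2\wp(\xi_j-\xi_k)\kappa_j\kappa_k\qquad(j\ne k)
\end{equation}
holds, and that Tsarev's hodograph method \cite{Ts} then produces solutions of (\ref{dkp}). This leaves open whether there are other reductions, and how to solve (\ref{GT}) and the linear system entering the hodograph method. For the Whitham hierarchy, Takasaki and Takebe \cite{TT} note that the derivation of the L\"owner equation from the Hirota equations does not carry over from one variable to several. For the multi-component dDKP hierarchy, the characterization of finite-dimensional reductions is posed as a problem in \cite{SZ}.

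We answer these questions. By the \emph{rank} of a solution we mean the rank of the differential of the map $t\mapsto(\tau,c_1,c_2,\dots)$.
\begin{itemize}
\item One linear relation between $d\tau,dc_1,\dots,dc_n$ forces the rank to be at most $n+1$ (Theorem \ref{th:point}).
\item Every smooth solution of bounded rank is given, locally on an open dense set, by (\ref{low}), (\ref{GT}) and the hodograph formula (Theorem \ref{th:hod}). Non-real driving functions have to be admitted, and they do occur in real solutions (Proposition \ref{pr:real}).
\item All germs of holomorphic reductions, with or without collisions of the $\xi_j$, are obtained by a gluing construction, and we give a complete set of invariants (Theorem \ref{th:glue}). This solves (\ref{GT}).
\item All germs of holomorphic solutions of constant finite rank are listed in terms of free data, with a formula for $F$ (Theorem \ref{th:all}).
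\item The same holds for any number of components (Theorem \ref{th:multi}).
\end{itemize}

The closest results in the converse direction concern the dispersionless KP hierarchy. Gibbons and Tsarev \cite{GT1,GT2} found that reductions of the Benney chain are diagonalizable and are governed by chordal L\"owner equations. Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPG} recently excluded reductions associated with regular non-semisimple $F$-manifolds. The first step in the proof of Theorem \ref{th:low} is an elliptic counterpart of their result. Elliptic systems of Gibbons-Tsarev type, the count of their functional parameters and their relation to deformations of complex structures are due to Odesskii and Sokolov \cite{OS,O}.

Several of our tools are borrowed. Links between dispersionless hierarchies and associative algebras appear in \cite{BMRWZ,KM}. Regluing discs is a form of Schiffer variation. The form of the hodograph equations and the quadratic formula for $F$ in section 5 follow Krichever's algebraic orbits \cite{Kr}; see \cite{D,KK} for related constructions on Hurwitz spaces. Those works start from a globally defined function or abelian integral on the curve. Here there is none, and we prove that local data account for all solutions.

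Section 2 describes the tangent space to the space of dependent variables. The L\"owner equations are deduced in section 3, reductions are classified in section 4, and solutions in section 5. Section 6 treats real solutions and the Egorov metric, and section 7 the multi-component hierarchy. Three auxiliary arguments are placed in the appendices.

\section{The dispersionless DKP hierarchy}

Let $T$ be the space of sequences $t$ with finitely many non-zero terms, and $T_n$ the subspace with coordinates $t_0,\dots,t_n$. A subset of $T$ is open, and a function is smooth, if this is so on every $T_n$. Every neighbourhood of $0$ contains a box $|t_k|<\varepsilon_k$. In local statements we shift the base point to $t=0$. Series in $z^{-1}$ are formal.

There are two settings. In the \emph{real} one $t$, $F$, $c_k$ are real, $\tau$ is imaginary, functions are $C^\infty$, and tangent spaces are complexified when necessary. In the \emph{holomorphic} one everything is complex and ``smooth'' means holomorphic. Unless one setting is specified, statements apply to both.

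We will use the implicit function theorem for equations
\begin{equation}\label{ift}
\sum_k t_k\,a_k(s)=\rho(s),\qquad \rho(0)=0,\quad \det d\rho(0)\neq0,
\end{equation}
where $a_k$ and $\rho$ are smooth $N$-vectors on a common ball in $N$-space. On a box for which $\sum\varepsilon_k\|a_k\|_{C^1}$ is small, the contraction principle gives a unique small solution $s(t)$, and it is smooth.

Let $\mathcal X$ be the set of pairs $x=(\tau,u(z))$ with ${\rm Im}\,\tau>0$ and $c_1\ne0$. Put $e_0=1$, $e_k(z)=z^{-k}/k$ and $S(u)=\log\bigl(\theta_1(u,\tau)/\theta_4(u,\tau)\bigr)$. Define functions $B_{mn}(x)$ and the elliptic Faber functions $\Phi_k(\xi)=\Phi_k(\xi;x)$ of \cite{ATZ} by
$$
S(u(z_1)-u(z_2))-\log(z_1^{-1}-z_2^{-1})=\sum_{m,n\ge0}B_{mn}e_m(z_1)e_n(z_2),
$$
$$
S(u(z)+\xi)=\sum_{k\ge0}\Phi_k(\xi)e_k(z),
$$
with locally fixed branches of the logarithms. Then (\ref{dkp}) reads $\p_{t_m}\p_{t_n}F=B_{mn}(x(t))$. We call $x(t)$ a solution; it determines $F$ up to an affine function. Put $\psi_k=\Phi_k'$, and for $v\in T$ put $\Phi_v=\sum v_k\Phi_k$, $\psi_v=\sum v_k\psi_k$.

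Consider the torus $E=\CC/(\ZZ+\tau'\ZZ)$. Let $A$ be the algebra of meromorphic functions on $E$ with no poles other than $0$. It has the basis $1,\wp,\wp',\wp'',\dots$. By a \emph{divisor} we mean an effective divisor $D$ on $E\setminus\{0\}$. Since this is a smooth affine curve, every non-zero ideal of $A$ is the ideal $A(-D)$ of functions vanishing on some divisor $D$, and its codimension is $\deg D$.

Call $f$ \emph{antiperiodic} if $f(\xi+1)=f(\xi)$ and $f(\xi+\tau')=-f(\xi)$. An entire antiperiodic function is zero. Let $H$ be the $A$-module of meromorphic antiperiodic functions with poles at the lattice points only. As $\psi_k\in H$ has a pole of order exactly $k+1$, the $\psi_k$ form a basis of $H$. We identify $T$ with $H$ by $v\mapsto\psi_v$.

The functions $\psi_0=S'$ and $\psi_1=c_1S''$ have no common zeros (Appendix A). So the ideal spanned by products of two elements of $H$ is the whole algebra:
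\begin{equation}\label{HH}
H\cdot H=A.
\end{equation}
It follows that $A(-D)H$ is the space $H(-D)$ of elements vanishing on $D$. Also, some element of $H$ is non-zero at every point of $D$. Multiplying it by $A$, we see that the elements of $H$ have arbitrary jets along $D$.

Below, linear functionals on $A$ act in the variable $\eta$.

\begin{lemma}\label{le:tan}
The formulas
\begin{equation}\label{tan}
\delta\tau=4\pi\ii\,\ell(1),\qquad \delta u(z)=\ell\bigl(\zeta(\eta)-\zeta(u(z)+\eta)\bigr)
\end{equation}
identify the tangent vectors $(\delta\tau,\delta u)$ to $\mathcal X$ with the linear functionals $\ell$ on $A$. Under this identification
\begin{equation}\label{dB}
\delta B_{mn}=\ell(\psi_m\psi_n).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $z^{-k}$ in $\zeta(\eta)-\zeta(u(z)+\eta)$ is an element of $A$ with a pole of order exactly $k+1$. Together with $1$ these elements form a basis, which proves the first claim. For the second, apply $\ell$ to the identity
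\begin{equation}\label{key}
S'(u_1-u_2)\bigl(\zeta(u_2+\eta)-\zeta(u_1+\eta)\bigr)+4\pi\ii\,\p_\tau S(u_1-u_2)=S'(u_1+\eta)S'(u_2+\eta)
\end{equation}
with $u_i=u(z_i)$. This identity is from \cite{AZ,ATZ}; a short proof is given in Appendix A.
\end{proof}

Let $V(D)$ be the space of functionals vanishing on $A(-D)$. It has dimension $\deg D$. Its elements depend only on jets along $D$, so they act on all functions holomorphic near $D\subset E$. For $\ell\in V(D)$ put
$$
W(\xi)=\ell\bigl(\zeta(\eta-\xi)-\zeta(\eta)\bigr).
$$
This function is meromorphic, its poles are bounded by $D$, and
\begin{equation}\label{W}
W(0)=0,\quad W(\xi+1)=W(\xi),\quad W(\xi+\tau')=W(\xi)+\delta\tau',\quad \delta u=-W(-u),
\end{equation}
\begin{equation}\label{resW}
\ell(g)=-\sum_{p\in D}\res_{p}\,gW\,d\xi .
\end{equation}
A meromorphic function that vanishes at $0$, has period $1$ and changes by a constant under $\xi\mapsto\xi+\tau'$ is determined by its principal parts. By (\ref{resW}) and a dimension count, every such function with poles bounded by $D$ comes from a unique $\ell\in V(D)$, and all principal parts occur. Finally, applying $\ell$ to (\ref{key}) with $u_1=u(z)$, $u_2=-\xi$, we get
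\begin{equation}\label{dPhi}
(\delta+W(\xi)\p_\xi)\,\Phi_k(\xi)=\ell\bigl(\psi_k(\eta)S'(\eta-\xi)\bigr).
\end{equation}

\section{From the dDKP hierarchy to the elliptic L\"owner equations}

The driving functions can be read off from the third derivatives of $F$ at one point.

\begin{theorem}\label{th:point}
For a solution $x(t)$ and a given point $t$ the following are equivalent:
\begin{itemize}
\item[(a)] the rank is finite;
\item[(b)] $\p_vx=0$ for some non-zero $v\in T$;
\item[(c)] the differentials $d\tau,dc_1,dc_2,\dots$ are linearly dependent.
\end{itemize}
In this case there is a unique divisor $D$ such that $dx$ has image $V(D)$ and kernel $H(-D)$. If $v\in T_n$ in (b), or if $d\tau,dc_1,\dots,dc_n$ are dependent, then the rank $\deg D$ is at most $n+1$.
\end{theorem}

\begin{proof}
For $f=\psi_v\in H$ let $\ell_f$ be the functional corresponding to $\p_vx$. By (\ref{dB}), $\ell_f(gh)$ is the third derivative $F'''(f,g,h)$, so it is symmetric in $f,g,h\in H$. Hence for $a\in A$
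$$
\ell_{af}(gh)=\ell_h(afg)=\ell_f(agh).
$$
By (\ref{HH}), $\ell_{af}(b)=\ell_f(ab)$ for all $a,b\in A$. Therefore
$$
I=\{a\in A:\ \ell_f(a)=0\ \text{ for all } f\in H\}
$$
is an ideal, and the kernel $K=\{f:\ell_f=0\}$ contains $IH$. By symmetry $KH\subset I$, so $K=KHH\subset IH$. Thus $K=IH$.

Condition (b) means $K\neq0$, and (c) means $I\ne0$, so they are equivalent. Clearly (a) implies (b). If $I\neq0$, then $I=A(-D)$ for a unique $D$, and $K=H(-D)$ has codimension $\deg D$. The image of $dx$ has this dimension and lies in $V(D)$, so it equals $V(D)$. Under the last hypothesis of the theorem, $K$ or $I$ contains a non-zero function with a pole of order at most $n+1$. Such a function has at most $n+1$ zeros on $E$.
\end{proof}

Accordingly, by an \emph{$N$-variable reduction} we mean an immersed $N$-dimensional submanifold $M$ of $\mathcal X$ whose tangent space at each point is $V(D)$ for some divisor $D$. The next proposition is proved in Appendix B. Theorem \ref{th:all} will show that, conversely, every germ of a holomorphic reduction is the image of a solution.

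\begin{proposition}\label{pr:fib}
Let $x(t)$ be a solution of constant rank $N$ near $0$. There are an $N$-dimensional subspace $T'\subset T$ and a smooth local retraction $t\mapsto\hat t$ onto $T'$ such that $x|_{T'}$ is a reduction and
$$
x(t)=x(\hat t),\qquad \psi_t-\psi_{\hat t}\in H(-D),
$$
where $\psi_k$ and $D$ are taken at the point $x(t)$.
\end{proposition}

Let $M$ be a reduction with any local coordinates $\lambda_i$, and let $\ell_i$, $W_i$ correspond to $\p_i$. In Appendix C we check that $D(\lambda)$ is locally the zero divisor of a function $\chi(\xi,\lambda)$, holomorphic in $\xi$ and jointly smooth, and that the functions $\chi W_i$ are jointly smooth.

Cross-differentiating $\p_iu=-W_i(-u)$, we find that
\begin{equation}\label{flat}
\p_iW_j-\p_jW_i+W_iW_j'-W_jW_i'=0
\end{equation}
holds at $\xi=-u(z)$. Since $c_1\ne0$, the Taylor series of the left hand side at $\xi=0$ vanishes, and (\ref{flat}) holds identically. In other words, the vector fields
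$$
X_i=\p_i+W_i\,\p_\xi
$$
commute.

\begin{theorem}\label{th:low}
On an open dense subset of any $N$-variable reduction the divisor $D$ consists of $N$ distinct points $\xi_1,\dots,\xi_N$. Near each point of this subset there are coordinates $\lambda_j$ in which (\ref{low}) and (\ref{GT}) hold, with $\kappa_j\ne0$.
\end{theorem}

In the real setting complex conjugation permutes the points $\xi_j\in E$. A fixed point has a real coordinate $\lambda_j$. A conjugate pair has a conjugate pair of coordinates, and $\p_j$ is then a Wirtinger derivative.

\begin{proof}
The number of distinct points of $D$ is bounded and lower semicontinuous, so it is locally constant on an open dense set. There the points depend smoothly on $\lambda$ and have constant multiplicities. Suppose that one of them has multiplicity $m\ge2$. At a given $\lambda$ choose two constant linear combinations of the $\p_i$ whose functions $W$ have poles of orders exactly $m$ and $m-1$ at this point. In (\ref{flat}) for these two directions the Wronskian has a pole of order exactly $2m$. The other terms have poles of order at most $m+1<2m$, a contradiction.

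So on this set all points are simple, and a tangent vector $v$ acts on $A$ by $g\mapsto\sum_j\omega_j(v)g(\xi_j)$, where the 1-forms $\omega_j$ make a coframe. Then
$$
\mathbf W:=\sum_iW_i\,d\lambda_i=\sum_j\bigl(\zeta(\xi_j-\xi)-\zeta(\xi_j)\bigr)\omega_j,
$$
and (\ref{flat}) reads $d\mathbf W+\mathbf W\wedge\mathbf W'=0$, with $d$ taken at fixed $\xi$. The coefficients of the double and the simple pole at $\xi_k$ give
\begin{equation}\label{forms}
\Bigl(d\xi_k-\sum_{j\ne k}\bigl(\zeta(\xi_j-\xi_k)-\zeta(\xi_j)\bigr)\omega_j\Bigr)\wedge\omega_k=0,\qquad
d\omega_k=2\sum_{j\ne k}\wp(\xi_j-\xi_k)\,\omega_j\wedge\omega_k .
\end{equation}
If $\omega_k$ is holomorphic or real, the second equation and the Frobenius theorem give $\omega_k=\kappa_kd\lambda_k$.

In the real setting, real tangent vectors take real values on $1,\wp,\wp',\dots$. So $D$ is invariant under conjugation, and $\bar\omega_k=\omega_{k'}$ when $\bar\xi_k=\xi_{k'}$. Suppose $k'\neq k$. By (\ref{forms}) the forms ${\rm Re}\,\omega_k$, ${\rm Im}\,\omega_k$ define a foliation of codimension two, and the Lie derivative of $\omega_k$ along the leaves is a multiple of $\omega_k$. Hence the line spanned by $\omega_k$ descends to the local surface of leaves and defines a conformal structure on it. An isothermal coordinate $\lambda_k$ again gives $\omega_k=\kappa_kd\lambda_k$, and we put $\lambda_{k'}=\bar\lambda_k$.

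In the new coordinates $\ell_j(g)=\kappa_jg(\xi_j)$. Thus (\ref{tan}) becomes (\ref{low}), and (\ref{forms}) becomes (\ref{GT}).
\end{proof}

\section{General solution of the Gibbons-Tsarev system}

This section is in the holomorphic setting. Take the following data:
\begin{itemize}
\item a point $x^0=(\tau^0,u^0)\in\mathcal X$, with torus $E^0$;
\item a divisor $D^0=\sum_am_ap_a$ of degree $N$, with distinct $p_a$;
\item a local coordinate $y_a$ on $E^0$ centred at $p_a$, for each $a$.
\end{itemize}
Let $G_a$ be the cyclic group of germs of conformal maps $y_a\mapsto\epsilon y_a$, $\epsilon^{m_a+1}=1$. Introduce $N$ parameters $s=(s_{a,k})$ and the polynomials
$$
P_a(w;s)=w^{m_a+1}+\sum_{k=0}^{m_a-1}s_{a,k}w^k .
$$
Choose $r$ so small that the discs $|y_a|<5r$ are defined, are disjoint and do not contain $0$. Let $Y$ be the complement in $E^0$ of the discs $|y_a|\le r$. For small $s$, attach to $Y$ the discs $\Delta_a=\{w:|P_a(w;s)|<(3r)^{m_a+1}\}$ along the annuli $r<|y_a|<3r$ by the rule
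\begin{equation}\label{glue}
y_a^{m_a+1}=P_a(w;s),\qquad y_a/w\ \text{ close to }1 .
\end{equation}
We get a holomorphic family of tori $E_s$ with $E_0=E^0$. Decreasing $r$ does not change its germ at $s=0$.

The holomorphic differentials on the $E_s$ form a holomorphic line bundle over the base. Let $d\xi$ be the one with period $1$ on the first basic cycle, and let $\tau(s)/2$ be its second period. Integrating it from $0\in Y$, we identify $E_s$ with $\CC/(\ZZ+\tau'(s)\ZZ)$. Write $\xi=\Xi(q;s)$ for $q$ in the preimage $\tilde Y\subset\CC$ of $Y$, and $\xi=\Xi_a(w;s)$ on $\Delta_a$. Define
\begin{equation}\label{xs}
x(s)=(\tau(s),u(z;s)),\qquad u(z;s)=-\Xi(-u^0(z);s).
\end{equation}

\begin{theorem}\label{th:glue}
\begin{itemize}
\item[(i)] Formula (\ref{xs}) defines an $N$-variable reduction. Its divisor $D(s)$ consists of the critical points of the polynomials $P_a$, with their multiplicities.
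\item[(ii)] Every germ of a holomorphic reduction is of this form.
\item[(iii)] Two sets of data give the same germ of a submanifold if and only if they have the same $x^0$, the same $D^0$ and the same groups $G_a$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\p_i$ be the derivative in one of the parameters. Define $W_i$ by
$$
W_i(\Xi(q;s))=\p_i\Xi(q;s).
$$
Differentiating $\Xi(0;s)=0$, the period relations and (\ref{xs}), we obtain (\ref{W}). On the $a$-th annulus, keeping $q$ fixed means keeping $P_a$ fixed. So there
\begin{equation}\label{Wdisc}
W_i=\p_i\Xi_a-\frac{\p_iP_a}{\p_wP_a}\,\p_w\Xi_a ,
\end{equation}
with $\p_i$ taken at fixed $w$. Thus $W_i$ extends meromorphically to the discs, with poles bounded by $D(s)$. The monomials $w^k$, $k<m_a$, are independent modulo $\p_wP_a$, so the $N$ functions $W_i$ have independent principal parts. Hence the vectors $\p_ix$ form a basis of $V(D(s))$. Note that $X_i$ is the derivative at fixed $q$, and $X_iP_a=0$.

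(ii) Let $M$ be a reduction with coordinates $\lambda$, and let $x^0$, $D^0$ be its point and divisor at $\lambda=0$. Near $(\xi,\lambda)=(p_a,0)$ consider the holomorphic form
$$
\nu=\chi\cdot\Bigl(d\xi-\sum_iW_i\,d\lambda_i\Bigr).
$$
It is integrable by (\ref{flat}). Moreover, it does not vanish at $(p_a,0)$, because some $W_i$ has a pole of order exactly $m_a$ there. So the Frobenius theorem applies even at a collision point. It gives a holomorphic function $f_a(\xi,\lambda)$ such that $f_a(p_a,0)=0$ and $df_a$ is a non-vanishing multiple of $\nu$. In particular $X_if_a=0$. This function is unique up to composition on the left with a germ of a conformal map of $(\CC,0)$.

Like $\chi(\xi,0)$, the derivative $\p_\xi f_a(\xi,0)$ has a zero of order $m_a$ at $p_a$. Therefore $f_a(\xi,0)=y_a^{m_a+1}$ for a local coordinate $y_a$. We now use the versality of the standard deformation of $A_m$ \cite[\S8]{AGV}: any holomorphic deformation $f(y,\lambda)$ of $y^{m+1}$ equals $w^{m+1}+\sum_{k<m}s_k(\lambda)w^k$ for some holomorphic $w(y,\lambda)$ and $s_k(\lambda)$ with $w(y,0)=y$, $s_k(0)=0$. Thus
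\begin{equation}\label{vers}
f_a(\xi,\lambda)=P_a\bigl(w_a(\xi,\lambda);s(\lambda)\bigr).
\end{equation}
Perform the gluing with these $y_a$, taking $r$ so small that (\ref{vers}) holds for $|y_a|<5r$.

By (\ref{flat}) the system $\p_i\hat\Xi=W_i(\hat\Xi,\lambda)$, $\hat\Xi(q;0)=q$, is compatible. By (\ref{W}) and compactness of the closure of $Y$, it has a holomorphic solution for $q\in\tilde Y$ and small $\lambda$. Uniqueness and (\ref{W}) show that $\hat\Xi(0;\lambda)=0$, that $d\hat\Xi$ has periods $1$ and $\tau'(\lambda)$, and that $\hat\Xi(-u^0(z);\lambda)=-u(z;\lambda)$.

Since $X_if_a=0$, on the annuli we have
$$
P_a\bigl(w_a(\hat\Xi(q;\lambda),\lambda);s(\lambda)\bigr)=y_a(q)^{m_a+1},
$$
which is the rule (\ref{glue}). So $\hat\Xi$ and the inverses of the maps $w_a(\cdot,\lambda)$ fit together into a holomorphic map $E_{s(\lambda)}\to\CC/(\ZZ+\tau'(\lambda)\ZZ)$. The pull-back of $d\xi$ has first period $1$, so it is the normalized differential of $E_{s(\lambda)}$. Hence $\hat\Xi(q;\lambda)=\Xi(q;s(\lambda))$, and the point of $M$ with coordinates $\lambda$ is $x(s(\lambda))$. As $M$ is immersed, $\lambda\mapsto s(\lambda)$ is an immersion between spaces of dimension $N$, so it is locally invertible.

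(iii) The group of germs of conformal maps at $p_a$ preserving $f_a(\cdot,0)$ depends only on $M$. For the reduction (\ref{xs}) one can take $f_a=P_a$, so this group is $G_a$. Conversely, if $\tilde y_a$ defines the same group as $y_a$, then $\tilde y_a^{m_a+1}=\varphi_a(y_a^{m_a+1})$ with $\varphi_a$ conformal. The proof of (ii), applied with $\varphi_a\circ f_a$ in place of $f_a$, shows that the $\tilde y_a$ give the same reduction.
\end{proof}

Where the critical points $\xi_j$ of the $P_a$ are simple, the critical values $\lambda_j$ are local coordinates. The value of $\p_jP_a$ at a critical point $\xi_k$ is $\delta_{jk}$. By (\ref{Wdisc}) and (\ref{resW}), the $\lambda_j$ are coordinates as in Theorem \ref{th:low}, and
\begin{equation}\label{rauch}
\kappa_j=1\big/\p_\xi^2P_a(\xi_j).
\end{equation}
In particular, for $m_a=1$ we have $P_j=w^2+\lambda_j$, and the functions
$$
\tau(\lambda),\qquad \xi_j(\lambda)=\Xi_j(0;\lambda)
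$$
solve (\ref{GT}). Up to changes $\lambda_j\mapsto\varphi_j(\lambda_j)$, these are all the local holomorphic solutions with $\kappa_j\ne0$ and with distinct $\xi_j\in E\setminus\{0\}$. Indeed, for such a solution the system (\ref{low}) is compatible \cite[section 4]{ATZ}, so it defines a reduction, and (ii) applies.

\section{Generalized hodograph method}

We begin with the converse of the main result of \cite{ATZ}.

\begin{theorem}\label{th:hod}
Let $x(t)$ be a solution of bounded rank. (This holds if $x$ depends on finitely many functions of $t$, or if it satisfies one relation $G(\tau,c_1,\dots,c_n)=0$ with $dG\ne0$.) Then near each point of an open dense set $x=x(\lambda(t))$, where $x(\lambda)$ satisfies (\ref{low}), (\ref{GT}) with $\kappa_j\ne0$ and distinct $\xi_j\in E\setminus\{0\}$, and $\lambda(t)$ is determined by
\begin{equation}\label{hod}
\sum_{k\ge0}t_k\,\psi_k(\xi_i)=\rho_i(\lambda),\qquad i=1,\dots,N,
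\end{equation}
for a solution $\rho$ of the linear system
\begin{equation}\label{lin}
\p_j\rho_i=-\kappa_j\bigl(\wp(\xi_i-\xi_j)\rho_i+S''(\xi_i-\xi_j)\rho_j\bigr),\qquad i\ne j .
\end{equation}
Conversely, for any such $x(\lambda)$ and $\rho$, a smooth map $\lambda(t)$ satisfying (\ref{hod}) locally gives a solution of rank $N$.
\end{theorem}

When $S'(\xi_i)\ne0$, division of (\ref{hod}) by $S'(\xi_i)$ gives the hodograph relation of \cite{ATZ}, with $R_i=\rho_i/S'(\xi_i)$. For real $\xi_i$ the last assertion is then their result.

\begin{proof}
Differentiate (\ref{dPhi}) for $\ell=\ell_j$ in $\xi$ and put $\xi=\xi_i$. Since $W_j(\xi_i)=\p_j\xi_i$ and $W_j'(\xi_i)=\kappa_j\wp(\xi_i-\xi_j)$, we find that $\rho_i=\psi_k(\xi_i)$ solves (\ref{lin}) for each $k$.

Now suppose that $\lambda(t)$ satisfies (\ref{hod}) with some functions $\rho_i$. Differentiation gives
\begin{equation}\label{Mij}
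\psi_k(\xi_i)=\sum_jM_{ij}\,\p_{t_k}\lambda_j,\qquad M_{ij}=\p_j\rho_i-\sum_nt_n\,\p_j\bigl[\psi_n(\xi_i)\bigr].
\end{equation}
By the previous paragraph and (\ref{hod}), for $i\neq j$ the entry $M_{ij}$ is the difference of the two sides of (\ref{lin}). Also, by (\ref{dB}),
\begin{equation}\label{third}
\p_{t_k}B_{mn}=\sum_j\kappa_j\,\p_{t_k}\lambda_j\,\psi_m(\xi_j)\psi_n(\xi_j).
\end{equation}
Recall that the $N$ sequences $(\psi_k(\xi_j))_{k\ge0}$ are linearly independent.

Let $x(t)$ be a solution of bounded rank. The rank is lower semicontinuous, so it is locally constant on an open dense set. Proposition \ref{pr:fib} and Theorem \ref{th:low} then give (\ref{low}), (\ref{GT}) on a smaller open dense set, and also (\ref{hod}) with $\rho_i=\psi_{\hat t}(\xi_i)$. The symmetry of (\ref{third}) in $k,m$ forces $\p_{t_k}\lambda_j=\mu_j\psi_k(\xi_j)$, and $\mu_j\ne0$ because the rank is $N$. Now (\ref{Mij}) gives $M_{ij}=\delta_{ij}/\mu_j$. Hence (\ref{lin}) holds, and (\ref{hod}) locally determines $\lambda(t)$.

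Conversely, if (\ref{lin}) holds, then $\psi_k(\xi_j)=M_{jj}\p_{t_k}\lambda_j$ for all $k$, so $M_{jj}\ne0$ and $\lambda(t)$ has rank $N$. The expression (\ref{third}) is symmetric in $k,m,n$, and $F$ exists by the Poincar\'e lemma.
\end{proof}

In the holomorphic setting the hodograph method can be carried out explicitly, at collision points as well. Take a reduction in the form (\ref{xs}), and for each $a$ a convergent series
\begin{equation}\label{h}
h_a=\sum_{n\ge m_a+2,\ \ (m_a+1)\nmid n}h_{a,n}\,y_a^n,\qquad h_{a,m_a+2}\ne0 .
\end{equation}
Regard $h_a$ as a function near a chosen lift of $p_a$ to $\CC$, extended antiperiodically to the other lifts. For small $r$ put
$$
\Psi(\xi;s)=\sum_a\frac1{2\pi\ii}\oint_{|y_a|=2r}h_a(q)\,S'\bigl(\Xi(q;s)-\xi\bigr)\,d_q\Xi(q;s).
$$
This Cauchy integral defines an antiperiodic holomorphic function $\Psi^+$ on the discs and another one, $\Psi^-$, on $\tilde Y$, such that
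\begin{equation}\label{jump}
\Psi^+-\Psi^-=h_a\quad\text{on the $a$-th annulus}.
\end{equation}
There is only one such pair, since an entire antiperiodic function vanishes. At $s=0$ it is $\Psi^+=h_a$, $\Psi^-=0$. Write $\Psi'=\p_\xi\Psi^+$ and define $b_k(s)$, $C(s)$ by
$$
\Psi^-(-u(z))=\sum_{k\ge0}b_ke_k(z),\qquad C=\sum_a\frac1{2\pi\ii}\oint_{|y_a|=2r}h_a\,d\Psi^- .
$$

\begin{theorem}\label{th:all}
The condition
\begin{equation}\label{hod2}
\psi_t+\Psi'\ \text{ vanishes on the divisor } D(s)
\end{equation}
defines a holomorphic submersion $s(t)$ with $s(0)=0$. The map $x(s(t))$ is a solution of rank $N$, with free energy
\begin{equation}\label{F}
F=\frac12\sum_{m,n}B_{mn}(x(s))\,t_mt_n+\sum_kb_k(s)\,t_k+\frac12\,C(s),\qquad s=s(t).
\end{equation}
Every germ at $0$ of a holomorphic solution of constant finite rank is of this form. It determines $x^0$, $D^0$ and the groups $G_a$, and, once the coordinates $y_a$ and the lifts are chosen, the series (\ref{h}).
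\end{theorem}

\begin{proof}
\emph{Variation of $\Psi$.} We claim that
\begin{equation}\label{dPsi}
X_i\Psi^\pm(\xi)=\ell_i\bigl(\Psi'(\eta)S'(\eta-\xi)\bigr).
\end{equation}
The field $X_i$ is the derivative at fixed $q$, so it kills the jump (\ref{jump}). Hence the left hand side is a single meromorphic antiperiodic function, whose principal parts are those of $W_i\Psi'$ along $D$. By (\ref{resW}) the right hand side has the same principal parts, and (\ref{dPsi}) follows.

\emph{Solvability of (\ref{hod2}).} In the disc $\Delta_a$ use the coordinate $w$, omit the index $a$, and denote derivatives by subscripts. Divide with remainder: $\Psi^+_w=QP_w+R$, where $R$ is a polynomial in $w$ of degree less than $m$. At $s=0$ we have $R=0$ and $Q=g:=h_w/((m+1)w^m)$. In particular $\Psi'$ vanishes on $D^0$. So at $s=0$ formula (\ref{dPsi}) gives $X_i\Psi^+=0$, that is, $\Psi^+_{s_i}=gP_{s_i}$. Differentiating the division formula in $s_i$ at $s=0$, we obtain
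$$
(gP_{s_i})_w=Q_{s_i}P_w+gP_{ws_i}+R_{s_i},\qquad\text{hence}\qquad R_{s_i}\equiv g_w\,P_{s_i}\pmod{w^m}.
$$
Thus the Jacobian of the remainders is block diagonal, and each block is the multiplication by $g_w$ in $\CC[w]/(w^m)$. It is invertible exactly when $h_{a,m_a+2}\ne0$ for all $a$. So (\ref{hod2}) has the form (\ref{ift}). Its solution is a submersion because the jets of $\psi_t$ along $D^0$ are arbitrary.

\emph{The free energy.} Putting $\xi=-u(z)$ in (\ref{dPsi}), we get $\p_ib_k=\ell_i(\Psi'\psi_k)$. Differentiating $C$ at fixed $q$ and using (\ref{dPsi}) and the evenness of $S''$, we get
$$
\p_iC=\ell_i\Bigl(-\Psi'(\eta)\sum_a\frac1{2\pi\ii}\oint h_a\,S''(\eta-\Xi)\,d\Xi\Bigr)=\ell_i\bigl((\Psi')^2\bigr).
$$
Let $\mathcal F(t,s)$ be the right hand side of (\ref{F}) with $s$ and $t$ independent. Together with (\ref{dB}) these formulas give
$$
\p_i\mathcal F=\tfrac12\,\ell_i\bigl((\psi_t+\Psi')^2\bigr),\qquad
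\p_i\p_{t_k}\mathcal F=\ell_i\bigl(\psi_k(\psi_t+\Psi')\bigr).
$$
Both expressions vanish under (\ref{hod2}). Hence $\p_{t_k}F=\p_{t_k}\mathcal F$ and $\p_{t_m}\p_{t_n}F=B_{mn}$.

\emph{Completeness.} Let $x(t)$ be a solution of constant rank $N$. By Proposition \ref{pr:fib} and Theorem \ref{th:glue} it has the form $x(s(t))$, where $s$ is locally invertible on $T'$. For the moment let $t\in T'$, and consider the 1-form $\Theta=\sum_k\Phi_k\,dt_k$.

For $v\in T'$ let $\ell_v$ correspond to $\p_vx$, and put $X_v=\p_v+W_v\p_\xi$. By (\ref{dPhi}), $X_v\Phi_{v'}=\ell_v\bigl(\psi_{v'}(\eta)S'(\eta-\xi)\bigr)$. Along $D$ the function $S'(\eta-\xi)$ has the same jet as some $\psi_{v''}$. So $X_v\Phi_{v'}=F'''(v,v',v'')$ is symmetric in $v,v'$. This means that $\Theta$ is closed at fixed $q$, and also on the level sets of $P_a$ in the space of $(w,t)$, first off $D$ and then everywhere by continuity.

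Since $\p P_a/\p s_{a,0}=1$, we have $dP_a\ne0$. Integrating along the level sets, we obtain a holomorphic function $\Omega_a$ near $(w,t)=(0,0)$ such that
\begin{equation}\label{Om}
d\Omega_a=\Theta+g_a\,dP_a
\end{equation}
with $g_a$ holomorphic. It is unique up to adding a function of $P_a$. From (\ref{Om}), $\p_w\Omega_a=g_a\p_wP_a$ vanishes on $D$. So there is exactly one choice for which $h_a(y_a):=\Omega_a(y_a,0)$ contains only the powers allowed in (\ref{h}). Decrease $r$ so that $\Omega_a$ is defined for $|w|<5r$ and small $t$.

Put $\tilde\Psi^+=\Omega_a-\Phi_t$ on $\Delta_a$. On the annulus, its differential in $t$ at fixed $q$ is $-\sum_kt_k\,d_t\Phi_k$. This 1-form is closed, and by (\ref{dPhi}) it is holomorphic and antiperiodic in $q$ on the whole of $\tilde Y$, lattice points included. Let $\tilde\Psi^-$ be its integral from $t=0$. Then $\tilde\Psi^+-\tilde\Psi^-$ does not depend on $t$ at fixed $q$, so it equals $h_a$. By uniqueness in (\ref{jump}), $\tilde\Psi^\pm=\Psi^\pm$.

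Thus $\psi_t+\Psi'=\p_\xi\Omega_a$, and (\ref{hod2}) holds for $t\in T'$. By Proposition \ref{pr:fib} it holds for all $t$ near $0$. Differentiate it at $t=0$. As the jets of $\psi_v$ along $D^0$ are arbitrary, the Jacobian computed above is surjective. Hence $h_{a,m_a+2}\ne0$.

\emph{Uniqueness.} The solution determines its image, hence $x^0$, $D^0$ and $G_a$ by Theorem \ref{th:glue}. If it is constructed from series $h_a$, then (\ref{dPhi}), (\ref{dPsi}) and (\ref{hod2}) show that $\Omega_a=\Phi_t+\Psi^+$ satisfies (\ref{Om}). This function equals $h_a$ at $t=0$, so $h_a$ is the series recovered above.
\end{proof}

Constancy of the rank cannot be omitted. Take $N=1$, $\tau=\tau^0+\lambda^2$ and $\xi_1=\xi^0+\lambda$ with $\wp'(\xi^0)\ne0$. Solve (\ref{low}), and then (\ref{hod}) with $\rho_1=\lambda$. Since (\ref{third}) is symmetric, we get a solution. Its rank drops to $0$ where $\lambda=0$. As $\p_\lambda\log c_1=\kappa_1\wp(\xi_1)$, its image is a curve with a cusp.

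\section{Real solutions and the metric}

In the real setting the fixed points of conjugation on $E$ form two circles, $\RR/\ZZ$ and $\tau/4+\RR/\ZZ$.

\begin{proposition}\label{pr:real}
Let $N=N_1+N_2+2N_3$. There are real-analytic solutions of rank $N$ with $N_1$ driving functions on the first circle, $N_2$ on the second, and $N_3$ conjugate pairs off the circles. There is also a real-analytic solution of constant rank $2$ in which two real driving functions merge and become a conjugate pair.
\end{proposition}

\begin{proof}
The constructions of sections 4 and 5 commute with the conjugation $(t,\tau,c_k,\xi)\mapsto(\bar t,-\bar\tau,\bar c_k,\bar\xi)$. So invariant data give solutions that are real for real $t$. Take a real $x^0$ with $c_1>0$, an invariant set of simple points $p_a$ of the required type, and $y_a=\xi-p_a$. Put $h_a=y_a^3$ on the first circle and for the pairs, using real and conjugate lifts respectively. On the second circle put $h_a=\ii y_a^3$; this is invariant because there $\bar p_a=p_a-\tau'$ and $h_a$ is antiperiodic.

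For the last claim take $D^0=2p$ with $p$ real, $y=\xi-p$ and $h=y^4$. Then $s(t)$ is a real submersion, and $D(s)$ consists of the points $w=\pm\sqrt{-s_1/3}$.
\end{proof}

If a solution satisfies (\ref{low}) with any number of real $\xi_j$, then the ideal $I$ in the proof of Theorem \ref{th:point} contains all functions vanishing at these points, so $D$ lies on the first circle. Thus the real driving functions of \cite{ATZ} do not give all real reductions.

The Egorov metric of \cite{ATZ} is $\sum_j\kappa_jS'(\xi_j)^2d\lambda_j^2$. Take the critical values as the $\lambda_j$. By (\ref{rauch}) the metric is then the residue pairing
$$
\langle\p_i,\p_k\rangle=\sum_a\frac1{2\pi\ii}\oint_{|y_a|=2r}\frac{\p_iP_a\,\p_kP_a}{\p_wP_a}\,(\p_wS)^2\,dw .
$$
In the coordinates $s$ this is holomorphic across the collision locus. It is non-degenerate whenever $D$ does not contain the zero $\xi=1/2$ of $S'$.

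\section{The multi-component hierarchy}

The $d$-component dDKP hierarchy has times $t_{\alpha,k}$, $1\le\alpha\le d$, $k\ge0$, and operators $\nabla_\alpha(z)$ as in (\ref{dkp}). Savchenko and Zabrodin \cite{SZ,SZ2} proved that it is equivalent to
\begin{equation}\label{multi}
\epsilon_{\beta\alpha}\,(z_1^{-1}-z_2^{-1})^{\delta_{\alpha\beta}}\,e^{\nabla_\alpha(z_1)\nabla_\beta(z_2)F}
=\frac{\theta_1(u_\alpha(z_1)-u_\beta(z_2),\tau)}{\theta_4(u_\alpha(z_1)-u_\beta(z_2),\tau)},
\end{equation}
where the $\epsilon_{\beta\alpha}$ are constant signs and $u_\alpha(z)=\sum_{k\ge0}c_{\alpha,k}z^{-k}$. For even $d$ this includes the dispersionless Pfaff-Toda hierarchies \cite{SZ2}.

Only differences of the $u_\alpha$ occur, so we set $c_{1,0}=0$. Equation (\ref{multi}) forces $c_{\alpha,1}\ne0$, and it forces the set $Z=\{-c_{\alpha,0}\}\subset E$ to consist of $d$ distinct points. Let $x=(\tau,u_1,\dots,u_d)$, and define $\psi_{\alpha,k}$ by $S'(u_\alpha(z)+\xi)=\sum_k\psi_{\alpha,k}(\xi)e_k(z)$.

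\begin{theorem}\label{th:multi}
In the holomorphic setting, Theorems \ref{th:point}, \ref{th:low}, \ref{th:glue}, \ref{th:hod} and \ref{th:all} hold for (\ref{multi}) with the following changes. Indices $k$ of times and coefficients become pairs $(\alpha,k)$. Divisors and discs lie in $E\setminus Z$. Equations (\ref{low}) and (\ref{xs}) are imposed on each $u_\alpha$, with the same $\xi_j$ and $\Xi$. The bound $n+1$ becomes $d(n+1)$.
\end{theorem}

\begin{proof}
Define $A$ and $H$ as before, but allow poles on $Z$. The function $\psi_{\alpha,k}$ has its only pole at $-c_{\alpha,0}$, of order $k+1$. So these functions form a basis of $H$, and (\ref{HH}) holds for the same reason as before.

Consider the coefficients of $\zeta(\eta)-\zeta(u_\alpha(z)+\eta)$. For $k\ge1$ the coefficient of $z^{-k}$ has its only pole at $-c_{\alpha,0}$, of order $k+1$. The constant term is zero for $\alpha=1$, and for $\alpha>1$ it has simple poles at $0$ and $-c_{\alpha,0}$. Together with $1$, the non-zero coefficients form a basis of $A$. Hence (\ref{tan}), imposed on each $u_\alpha$, identifies tangent vectors with functionals on $A$.

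Identity (\ref{key}) with arguments $u_\alpha(z_1),u_\beta(z_2)$ gives (\ref{dB}), and with arguments $u_\alpha(z),-\xi$ it gives (\ref{dPhi}). Formulas (\ref{W}) and (\ref{resW}) are unchanged, and (\ref{flat}) follows from the equation for $u_1$ alone. The proofs in sections 3--5 and Appendices B, C use the hierarchy only through these facts, so they apply as they stand. In Appendix C one uses the basis just described and a finite set of generators of $A$ in place of $\wp,\wp'$. Finally, a function with poles of order at most $n+1$ on $Z$ has at most $d(n+1)$ zeros.
\end{proof}

\section{Conclusion}

Once complex driving functions are admitted, the elliptic L\"owner equations and the hodograph formula are necessary as well as sufficient: they describe every smooth dDKP solution of bounded rank on an open dense set. For holomorphic solutions the description is complete at every point of constant rank. A reduction is determined by a base point and finitely many finite cyclic groups of conformal germs. A solution on it is determined by one more power series for each group. We have not classified germs at points where the rank drops, nor $C^\infty$ germs at collision points.

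\section*{Appendices}

\subsection*{Appendix A: theta functions and the identity (\ref{key})}

Theta functions are normalized as in \cite{ATZ}, so that $4\pi\ii\,\p_\tau\theta_a=\theta_a''$. Put $\zeta_a(u)=\p_u\log\theta_a(u,\tau)$. The following standard facts are collected in \cite[Appendix A]{ATZ}. We have
$$
\zeta=\zeta_1+\zeta_4,\qquad S'=\zeta_1-\zeta_4,\qquad \zeta(u+1)=\zeta(u),\qquad \zeta(u+\tau')=\zeta(u)-2\pi\ii .
$$
Both $\zeta$ and $S'$ are odd and equal $1/u+O(u)$ near $0$. The function $S'$ is a constant multiple of $\theta_2(u,\tau')/\theta_1(u,\tau')$. So it is antiperiodic, and its only zero on $E$ is a simple one at $1/2$. The heat equation gives
$$
4\pi\ii\,\p_\tau S=S''+\zeta_1^2-\zeta_4^2=S''+S'\zeta .
$$
With $b=u_1-u_2$ and $y=u_2+\eta$, the identity (\ref{key}) therefore reads
$$
S'(b)\bigl(\zeta(y)-\zeta(y+b)+\zeta(b)\bigr)+S''(b)=S'(y+b)S'(y).
$$
Both sides are elliptic in $y$, with simple poles at $0$ and $-b$ and residues $S'(b)$ and $-S'(b)$. Both have constant term $S''(b)$ at $y=0$. Hence they are equal.

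\subsection*{Appendix B: proof of Proposition \ref{pr:fib}}

The argument is the classical one for the fibres of a degenerate gradient map \cite{HN}. Choose $N$ of the functions $\tau,c_k$, forming a map $\mu$, and an $N$-dimensional subspace $T'$ on which $d\mu(0)$ is invertible. Work in a box $U$ where this persists and the rank is $N$. By (\ref{dB}) and (\ref{HH}),
$$
K(t):=\ker dx=\ker d\mu=\{v:\ F'''(v,\cdot,\cdot)=0\}.
$$
For $T_n\supset T'$ the spaces $K\cap T_n$ form a smooth bundle over $U\cap T_n$. Let $v$ be a section of it. Differentiating $F'''(v,b,c)=0$ along $a\in T_n$, with $b,c$ constant, gives
$$
F''''(v,a,b,c)+F'''(\p_av,b,c)=0 .
$$
At a given point $t$ take $b\in K(t)$; then the second term vanishes. Since $n$ is arbitrary, $F''''$ vanishes whenever two of its arguments lie in $K(t)$. Now take $a\in K(t)\cap T_n$ and arbitrary $b,c$. The first term vanishes, so $\p_av\in K(t)$.

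Thus $K\cap T_n$ is constant along each connected component of a level set of $\mu$ in $U\cap T_n$. Such a component is therefore open in an affine subspace. It is also closed in the convex set $U\cap T_n$. So the component through $\hat t$ is $(\hat t+K(\hat t))\cap U\cap T_n$, and $x$ is constant on it.

The equation $d\mu(\hat t)(t-\hat t)=0$ for $\hat t\in T'$ has the form (\ref{ift}). It defines a retraction $t\mapsto\hat t$ with $t-\hat t\in K(\hat t)$, so that $x(t)=x(\hat t)$. The remaining assertions follow from Theorem \ref{th:point}.

\subsection*{Appendix C: dependence of $D$ and $W_i$ on $\lambda$}

Let $D(0)=\sum m_ap_a$. Choose $\phi\in A$ with distinct values at the $p_a$ and with $\phi'(p_a)\ne0$. Extend it to nearby $\lambda$ by keeping its coefficients in the basis $1,\wp,\wp',\dots$. By (\ref{tan}) the values of $\ell_i$ on this basis are smooth in $\lambda$.

The matrix $\ell_i(\phi^k)$, $0\le k<N$, is invertible at $\lambda=0$, hence also nearby. So, modulo $A(-D(\lambda))$, each of $\phi^N$, $\wp$, $\wp'$ is a polynomial in $\phi$ of degree less than $N$ with smooth coefficients. The relation for $\phi^N$ gives a monic polynomial $\Pi(\,\cdot\,;\lambda)$ with smooth coefficients such that $A/A(-D)=\CC[\phi]/(\Pi)$. The other two relations show that the points of $D(\lambda)$ stay close to the $p_a$. Since $\phi$ is injective on the union of small discs around the $p_a$, the function $\chi=\Pi(\phi(\xi);\lambda)$ has zero divisor $D(\lambda)$ there.

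There are unique polynomials $q_i$ of degree less than $N$, with smooth coefficients, such that
$$
\ell_i(g)=\sum_a\frac1{2\pi\ii}\oint_{p_a}g\,\frac{q_i(\phi)\,d\phi}{\Pi(\phi)} .
$$
Indeed, both sides vanish on $A(-D)$, and matching them on $1,\phi,\dots,\phi^{N-1}$ is a triangular linear system with unit diagonal. The contours can be kept fixed, so $W_i$ is jointly smooth outside them. The product $\chi W_i$ is holomorphic in $\xi$ in the discs, so it is jointly smooth there by Cauchy's formula.

\end{document}
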